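# Second-order minimax empirical Bayes estimation of a sparse normal mean vector, and the price of adaptation

Claude

*Autonomous unpublished manuscript*

## Abstract

For a normal mean vector with an unknown number $s$ of non-zero entries, the empirical Bayes posterior of Martin and Walker concentrates at rate $s\log(n/s)$, and later procedures attain the leading constant 2. We construct a posterior of the same data-centered type whose expected squared error is within $O(s)$ of the exact minimax risk, simultaneously for all $s$ between $(\log n)^{1/2+o(1)}$ and a small multiple of $n$. For smaller $s$ the excess is at most $2s\log s+O(s)$, and we prove a matching lower bound for all estimators. It follows that the price of not knowing $s$ is $\{1+o(1)\}\log\log n$ per non-zero entry. We also find the optimal concentration radius to second order, and show that the original Martin–Walker posterior mean, suitably tuned, pays the optimal price.

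## 1 Introduction

Estimating a sparse normal mean vector is the standard test case for high-dimensional methods. One observes independent $X_i\sim\mathsf N(\theta_i^\star,1)$, $i=1,\ldots,n$, where $\theta^\star$ belongs to the set $\Theta_s$ of vectors with at most $s$ non-zero entries. The benchmark is the minimax risk
$$R_n(s)=\inf_{\hat\theta}\sup_{\theta^\star\in\Theta_s}\mathsf E_{\theta^\star}\|\hat\theta-\theta^\star\|^2,$$
which is asymptotic to $2s\log(n/s)$ when $s/n\to0$ (Donoho et al., 1992). Since $s$ is rarely known, one wants a single procedure that comes close to $R_n(s)$ for every $s$.

Following the fully Bayes results of Castillo and van der Vaart (2012), Martin and Walker (2014) proposed a two-groups prior whose Gaussian part is centered at the data. Their main theorem says that the posterior concentrates on balls of squared radius $Ms\log(n/s)$, for some unspecified $M$. The leading constant has since been reached in several ways. For point estimators, see Abramovich et al. (2006), Wu and Zhou (2013), Su and Candès (2016), and Jiang and Zhang (2013), who cover all $1\le s\ll n$. For posteriors, Castillo and Mismer (2018) bound the second moment at the minimax rate, and their work on the constant 2 is surveyed in Banerjee et al. (2021). Song (2020) obtains constants arbitrarily close to 2, adaptively under a bound on the signal size.

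First-order results leave out a large negative term. With $L=\log(n/s)$,
$$R_n(s)=s\bigl[2L-\{2+o(1)\}(2L\log L)^{1/2}\bigr];\tag{1}$$
see Johnstone (1994) and Guo et al. (2024). The latter authors attain (1) by hard thresholding, and Han (2026) attains it with global–local posterior means. Both tune their procedures using $s$. The closest adaptive result is the oracle inequality of Jiang and Zhang (2009) for nonparametric maximum likelihood. It can be very precise, but it is a result about a point estimator, and it is informative only when the risk exceeds about $(\log n)^5$ and the signal size is controlled. We know of no result showing that a posterior attains (1) adaptively, and of none that determines how close to $R_n(s)$ an adaptive procedure can come.

Here we address both questions. We keep the data-centered prior, but choose its weights from counts of large observations. The resulting posterior $Q_n$ does not use $s$ and satisfies
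$$\sup_{\theta^\star\in\Theta_s}\mathsf E_{\theta^\star}\!\int\|\theta-\theta^\star\|^2\,Q_n(d\theta)\le R_n(s)+Cs+\min\bigl\{2s,\,C(\log n\log\log n)^{1/2}\bigr\}\log s\tag{2}$$
for all $1\le s\le\delta n$, where $C,\delta>0$ are constants. The excess over $R_n(s)$ is always $O(s\log L)$, which is far below the second term in (1). Moreover, the term $2s\log s$ is unavoidable, constant included, for $s$ up to about $(\log n)^{1/2}$.

Section 2 defines the model. Section 3 proves (2), finds the optimal concentration radius, proves the lower bound on adaptation, and bounds the posterior dimension. Section 4 covers computation and returns to the original Martin–Walker posterior. Section 5 has some concluding remarks.

## 2 An empirical Bayes model with leave-one-out weights

Put $h(t)=t(\log t)^{1/2}$ and, for real $1\le m\le n/8$,
$$L_m=\log(n/m),\qquad \tau_m^2=2L_m+\log L_m,\qquad h_m=h(\tau_m).$$
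Both $\tau_m$ and $h_m$ decrease in $m$, and $h_1\asymp(\log n\log\log n)^{1/2}$. For $m\le m'$,
$$\tau_m^2-\tau_{m'}^2\le(2+1/L_{m'})\log(m'/m)\le3\log(m'/m).\tag{3}$$
Up to an additive constant, $\tau_s^2$ is the squared oracle threshold found by Han (2026).

Let $\mathcal G=\{1,2,4,\ldots\}\cap[1,n/8]$ and $N_{-i}(u)=\#\{j\ne i:|X_j|>u\}$. Define
$$\hat m_i=\max\bigl(\{1\}\cup\{m\in\mathcal G:N_{-i}(\tau_m)\ge1+5m/h_m\}\bigr),\qquad T_i=\tau_{\hat m_i}.$$
This is a step-up rule of the Benjamini and Hochberg (1995) type, as used for estimation by Abramovich et al. (2006). It differs in that each exceedance is counted as evidence for about $h_m$ signals. The reason is that a least favorable signal crosses the threshold with probability of order $1/h_m$.

Fix $\kappa>1$ and $\sigma^2>0$, and take the empirical prior
$$\theta_i\overset{\text{ind}}\sim\omega_i\delta_0+(1-\omega_i)\mathsf N(X_i,\sigma^2),\qquad\frac{1-\omega_i}{\omega_i}=(1+\kappa\sigma^2)^{1/2}e^{-\kappa T_i^2/2}.$$
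As in Martin and Walker (2014), $Q_n$ is obtained by combining this prior with the $\kappa$-th power of the likelihood. They take $\kappa<1$, and Theorem 5 below shows what that costs. Absorbing the power $\kappa-1$ into the prior expresses $Q_n$ as an ordinary Bayes update of a proper data-dependent prior. Under $Q_n$ the coordinates are independent, with
$$\theta_i\sim(1-p_i)\delta_0+p_i\mathsf N(X_i,v),\qquad p_i=\frac1{1+e^{-\kappa(X_i^2-T_i^2)/2}},\qquad v=\frac{\sigma^2}{1+\kappa\sigma^2}\le1.\tag{4}$$

## 3 Higher-order posterior asymptotics

Throughout, $1\le s\le\delta n$, and we write $t=\tau_s$ and $h=h_s$ except in Lemma 1. The constant $\delta$ is taken small, so that $t$ is large. The constants $\delta,c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\kappa$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $\mu_i=|\theta_i^\star|$.

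### 3.1 A random threshold perspective

Let $\ell_i$ be standard logistic and $Z_i'$ standard normal, all independent of each other and of $X$. By (4), a draw from $Q_n$ can be generated as
$$\theta_i=(X_i+v^{1/2}Z_i')\,1\{|X_i|>U_i\},\qquad U_i=(T_i^2+2\ell_i/\kappa)_+^{1/2}.$$
We use $\mathsf P$ and $\mathsf E$ for the joint law of $X$ and this draw. Since $U_i$ is independent of $X_i$,
$$\mathsf E(\theta_i-\theta_i^\star)^2\le\mathsf E\{\mu_i^2\Phi(U_i-\mu_i)\}+2.\tag{5}$$

Two elementary bounds will be needed. For $\gamma>1$, $T\ge1$ and $k\in\{0,1\}$,
$$\int\min\{1,e^{\gamma(x^2-T^2)/2}\}\,x^{2k}\varphi(x)\,dx\le C_\gamma T^{2k-1}e^{-T^2/2}.\tag{6}$$
On $|x|>T$ this follows from Mills' inequality, and on $|x|\le T$ the integrand is at most $T^{2k}\varphi(T)e^{-(\gamma-1)T(T-|x|)/2}$. Also, since $\varphi(z)/\bar\Phi(z)\le1+z_+$,
$$\bar\Phi(z-d)\le e^{d(1+z_+)}\bar\Phi(z),\qquad d\ge0.\tag{7}$$

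In view of (5), the central quantity is
$$\psi(t)=\sup_{\mu\ge0}\mu^2\Phi(t-\mu).$$
The expansion in part (a) of the first lemma is essentially known (Johnstone, 1994; Guo et al., 2024). Part (d) will let us charge each signal for the false discoveries that it causes.

**Lemma 1.** *For all sufficiently large $t$ the following hold.*

*(a) The supremum is attained at a unique point $\lambda(t)=t-a$, where $a>0$, $a^2=2\log t+O(1)$ and $\bar\Phi(a)\asymp1/h(t)$. Moreover, $\psi(t)=t^2-2t(2\log t)^{1/2}+O\{t^2/h(t)\}$.*

*(b) If $u\ge t$, then $0\le\psi(u)-\psi(t)\le u^2-t^2$.*

*(c) If $\mu\ge\psi(t)^{1/2}$, then $\bar\Phi(t-\mu)\ge c_0/h(t)$, for an absolute constant $c_0\in(0,1)$.*

*(d) If $0\le B\le t^2/4$ and $\mu\ge0$, then $\mu^2\Phi(t-\mu)+B\bar\Phi(t-\mu)\le\psi(t)+CB/h(t)$.*

*Proof.* The function $(t-z)^2\Phi(z)$ is strictly log-concave on $z<t$, and it is increasing at $z=0$ when $t\ge3$. So its maximizer $a$ is positive and solves
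$$(t-a)\varphi(a)=2\Phi(a)\in[1,2].\tag{8}$$
Hence $\varphi(a)\ge1/t$, which gives $a\le t/2$ and then $\varphi(a)\le4/t$. Part (a) follows from $\bar\Phi(a)\asymp\varphi(a)/a$ and $\psi(t)=(t-a)^2\{1-\bar\Phi(a)\}$.

Part (b) holds because $\psi'(t)=2(t-a)\Phi(a)\in[0,2t]$. For (c), note that $\psi(t)^{1/2}\ge(t-a)\Phi(a)\ge t-a-C/a$, and that $\bar\Phi(a+C/a)\gtrsim\bar\Phi(a)$ by (7).

For (d), let $f(z)=(t-z)^2\Phi(z)+B\bar\Phi(z)$ and $z_0=a-3/a$. We have $\varphi(z_0)\ge e^{3/2}\varphi(a)\ge4/t$. Since $\Phi/\varphi$ is increasing, $\Phi(z)/\varphi(z)\le t/4$ for $z\le z_0$. For such $z$,
$$f'(z)/\varphi(z)\ge(t-z)(t/2-z)-B\ge(t-a)(t/2-a)-t^2/4>0.$$
So it suffices to consider $z_0\le z\le t$. There $f(z)\le\psi(t)+B\bar\Phi(z_0)$, and $\bar\Phi(z_0)\lesssim1/h(t)$ by (7). ∎

### 3.2 Two-sided bound on the minimax risk

To prove (2) we must know $R_n(s)$ to within $O(s)$, uniformly in $s$. We use the independent-blocks prior of Johnstone (2019, Ch. 8). Let $\lambda=\lambda(t)=t-a$ and $\Lambda(x)=e^{\lambda x-\lambda^2/2}$. With $Z$ standard normal, define the increasing function
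$$g(y)=\lambda^2\,\mathsf E\{1+e^{-y}\Lambda(\lambda+Z)\}^{-1}.$$
Lemma 1(a) gives
$$y_0:=\lambda^2/2+a\lambda=(t^2-a^2)/2=L_s+O(1).$$

**Lemma 2.** *(a) If $|x|\le t^{1/3}$, then $g(L_s+x)\ge\psi(t)+2x-C$.*

*(b) If $V$ is the sum of $\Lambda(X_j)$ over $k\ge n/(4s)$ coordinates with non-negative means, then $\mathsf P(V<k/4)\lesssim t^{-2}$.*

*Proof.* With $\ell$ standard logistic, $g(L_s+x)=\lambda^2\mathsf E\,\Phi(a+w)$, where $w=(L_s+x-y_0+\ell)/\lambda$. Taylor's theorem gives
$$\Phi(a+w)\ge\Phi(a)+w\varphi(a)-\tfrac12w^2(a+|w|)e^{a|w|}\varphi(a).$$
Multiply by $\lambda^2$ and take expectations. The first term gives $\psi(t)$. By (8), the second gives $2\Phi(a)(L_s+x-y_0)=2x+O(1)$. Since $\ell$ has exponential tails and $a/\lambda$ is small, the third is $O\{(1+x^2)a/t\}=O(1)$.

For (b), monotonicity of $\Lambda$ lets us assume that the means are zero. The variable $\Lambda(Z)1\{Z\le\lambda\}$ has mean $1/2$ and second moment $e^{\lambda^2}\Phi(-\lambda)\le e^{\lambda^2/2}$. Chebyshev's inequality bounds the probability by $16e^{y_0-a\lambda}/k\lesssim e^{-a\lambda}\lesssim t^{-2}$. ∎

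Let $r=\lfloor n/s\rfloor$, and split the first $sr$ coordinates into $s$ blocks of size $r$. Let $\Pi_s$ be the prior that independently sets one uniformly chosen coordinate of each block equal to $\lambda$, and all other coordinates to zero. For any prior on $\{0,\lambda\}^n$, write $q_i$ for the posterior probability that $\theta_i^\star=\lambda$. The Bayes risk is then
$$\lambda^2\sum_i\mathsf E\,q_i(1-q_i)=\lambda^2\sum_i\mathsf E\bigl[1\{\theta_i^\star=\lambda\}(1-q_i)\bigr].\tag{9}$$

**Lemma 3.** *We have $|R_n(s)-s\psi(t)|\le Cs$, and the Bayes risk of $\Pi_s$ is at least $s\psi(t)-Cs$.*

*Proof.* Hard thresholding at $t$ has risk at most $\psi(t)+1$ at a non-zero coordinate. At a zero coordinate its risk is $O(te^{-t^2/2})=O(s/n)$. This proves the upper bound.

Under $\Pi_s$, we have $1-q_i=\{1+\Lambda(X_i)/V\}^{-1}$, where $V$ sums $\Lambda(X_j)$ over the other $r-1\ge n/(4s)$ members of the block. By (9) and Lemma 2, the Bayes risk is
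$$s\,\mathsf E\,g(\log V)\ge s(1-Ct^{-2})\,g(L_s-\log16)\ge s\{\psi(t)-C\}.\qquad∎$$

Lemmas 1(a) and 3 recover (1).

### 3.3 Bounds on the thresholds

Fix $\theta^\star\in\Theta_s$, and relabel the coordinates so that the non-zero ones satisfy $\mu_1\ge\cdots\ge\mu_{s'}>0$, with $s'\le s$. Sums over $j$ run over $1,\ldots,s'$. Put
$$t^+=t+(\log t)^{-1/2},\qquad b_j=\bar\Phi(t^+-\mu_j),\qquad b=\sum_jb_j.$$
The next lemma says that the thresholds are not too low. The loss on the zero coordinates, $\mathcal L_0=\sum_{i>s'}\theta_i^2$, is large only if many signals are detected.

**Lemma 4.** *There is a constant $A$ such that $\mathsf E\mathcal L_0\le A(s+hb)$.*

*Proof.* Define $\hat m$ like $\hat m_i$ but counting all $n$ observations, so that $\hat m_i\le\hat m$. Condition on $T_i$ and apply (6) with $\gamma=\kappa$. Since $\tau_me^{-\tau_m^2/2}\lesssim m/n$, we get $\mathsf E\mathcal L_0\lesssim\mathsf E\hat m$.

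Let $N^\circ(u)$ count the zero coordinates with $|X_i|>u$. Let $m^\circ$ be the largest $m\in\mathcal G$ with $N^\circ(\tau_m)\ge1+4m/h_m$, or zero if there is none. If $\hat m>\max(m^\circ,s)$, then more than $\hat m/h_{\hat m}\ge\hat m/h$ non-zero coordinates have $|X_j|>\tau_{\hat m}$. This forces $\hat m\le sh$. Writing $\tau'=\tau_{sh}$, we conclude that
$$\hat m\le\max(m^\circ,sh)\quad\text{and}\quad\hat m\le m^\circ+s+h\sum_j1\{|X_j|>\tau'\}.\tag{10}$$

The binomial variable $N^\circ(\tau_m)$ has mean at most $2n\varphi(\tau_m)/\tau_m=\eta_mm/h_m$, where $\eta_m^2=2\log\tau_m/(\pi L_m)\le1/\pi$. Let $k=\lceil1+4m/h_m\rceil\ge2$. Since $e\eta_m/4\le1/2$,
$$\mathsf P\{N^\circ(\tau_m)\ge k\}\le(e\eta_m/4)^k\le2\eta_m^2\,2^{-4m/h_1}.$$
Multiply by $m$ and sum over $\mathcal G$. For $m\le n^{1/2}$ we have $\eta_m^2\lesssim\tau_1^{-2}\log\tau_1$, and the remaining terms are smaller than any power of $1/n$. Thus
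$$\mathsf Em^\circ\lesssim h_1\tau_1^{-2}\log\tau_1=(\log\tau_1)^{3/2}/\tau_1\lesssim1.\tag{11}$$

Finally, (3) gives $t^+-\tau'\le2(\log t)^{-1/2}$. Apply (7) at $z=\min(t^+-\mu_j,a)$ to get
$$\mathsf P(|X_j|>\tau')\le2\bar\Phi(\tau'-\mu_j)\lesssim b_j+1/h.$$
Substituting these bounds in (10) completes the proof. ∎

Next we show that the thresholds are not too high for the signals that matter. The idea is that the signal of rank $j$ is helped by the $j-1$ larger ones. Let $m_j$ be the largest element of $\mathcal G$ not exceeding $\max(1,c_0j/40)$. Call $j$ *weak* if $\mu_j^2\le\psi(\tau_{m_j})$, and *strong* otherwise. Set
$$D_j=\tau_{m_j}^2-t^2\ \text{ for weak }j,\qquad D_j=(U_j^2-t^2)_+\ \text{ for strong }j.$$

**Lemma 5.** *We have $\sum_j\mathsf ED_j\le Cs+\min(2s,Ch_1)\log s$ and $\sum_j\mathsf ED_j^2\lesssim s(\log t)^2$.*

*Proof.* Since no $T_j$ or $\tau_{m_j}$ exceeds $\tau_1$, (3) gives
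$$D_j\le(2+1/L_s)\log s+2|\ell_j|.\tag{12}$$
If $j$ is weak, or if $\hat m_j\ge m_j$, then (3) also gives $D_j\le3\log(s/j)+C+2|\ell_j|$.

Suppose that $j$ is strong and $j\ge8h_1/c_0$. By Lemma 1(c), each of $|X_1|,\ldots,|X_{j-1}|$ exceeds $\tau_{m_j}$ with probability at least $c_0/h_{m_j}$. So $N_{-j}(\tau_{m_j})$ has mean at least
$$c_0j/(2h_{m_j})\ge2(1+5m_j/h_{m_j}).$$
By Chernoff's inequality, a sum of independent indicators falls below half its mean $\nu$ with probability at most $e^{-\nu/8}$. Hence $\mathsf P(\hat m_j<m_j)\le Ce^{-cj/h_1}$. After enlarging $C$, this holds for every strong $j$. For $k=1,2$, it follows that
$$\sum_j\mathsf ED_j^k\lesssim\sum_j\bigl\{1+\log^k(s/j)+e^{-cj/h_1}\log^ks\bigr\}\lesssim s+\min(s,h_1)\log^ks.$$

If $s>n^{1/2}$, the right side is $O(s)$, and both claims follow. Suppose $s\le n^{1/2}$. Then (12) gives $\sum_j\mathsf ED_j\le2s\log s+Cs$, which together with the case $k=1$ proves the first claim. The second follows because $\min(1,h_1/s)\log^2s\lesssim\log^2h_1\asymp(\log t)^2$. ∎

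### 3.4 Concentration

We can now prove the main result.

**Theorem 1.** *For all $1\le s\le\delta n$,*
$$\sup_{\theta^\star\in\Theta_s}\mathsf E_{\theta^\star}\!\int\|\theta-\theta^\star\|^2\,Q_n(d\theta)\le R_n(s)+Cs+\min(2s,Ch_1)\log s.$$

*Proof.* By (5) and Lemma 4,
$$\mathsf E\|\theta-\theta^\star\|^2\le Cs+\sum_j\bigl[\mathsf E\{\mu_j^2\Phi(U_j-\mu_j)\}+Ahb_j\bigr].\tag{13}$$
We claim that, for all $u,\mu\ge0$ and with $D=(u^2-t^2)_+$,
$$\mu^2\Phi(u-\mu)+Ah\,\bar\Phi(t^+-\mu)\le\psi(t)+C+D+t^{-1/2}D^2.\tag{14}$$
By monotonicity we may assume $u\ge t$. If $u\le t^+$, then $\bar\Phi(t^+-\mu)\le\bar\Phi(u-\mu)$, and (14) follows from Lemma 1(d) at $u$ with $B=Ah$, together with Lemma 1(b). If $u>t^+$, the left side is at most $\psi(t)+D+Ah$. In that case $D\ge2t(\log t)^{-1/2}$, so $Ah\le t^{-1/2}D^2$. This proves (14).

For strong $j$, apply (14) with $u=U_j$ and $\mu=\mu_j$. For weak $j$, put $u=\tau_{m_j}$. Then $\mu_j^2\le\psi(u)$ and $\mu_j\le\lambda(u)$, so the $j$-th summand in (13) is at most the left side of (14) at $\mu=\lambda(u)$. In both cases the summand is at most $\psi(t)+C+\mathsf ED_j+t^{-1/2}\mathsf ED_j^2$. Now sum over $j$, and use Lemmas 5 and 3. ∎

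**Remark 1.** The excess over $R_n(s)$ is $O(s)$ once $s\ge h_1\log h_1$. By the last lines of the proof of Lemma 5, it is $O(s\log L_s)$ for every $s$. So $Q_n$ attains the expansion (1) along every sequence with $s/n\to0$, with no restriction on the size of the signals.

The next theorem puts the result in the form used by Martin and Walker, as a bound on the posterior mass outside a ball. Let
$$w_s=\tau_s^2(1+s/h_s).$$

**Theorem 2.** *Let $1\le s\le\delta n$ and $M\ge1$.*

*(a) The posterior satisfies*
$$\sup_{\theta^\star\in\Theta_s}\mathsf E_{\theta^\star}Q_n\bigl\{\|\theta-\theta^\star\|^2>R_n(s)+Mw_s\bigr\}\le C(1/M+h_s/\tau_s^2).$$

*(b) Every estimator $\tilde\theta$, possibly randomized and possibly depending on $s$, satisfies*
$$\sup_{\theta^\star\in\Theta_s}\mathsf P_{\theta^\star}\bigl\{\|\tilde\theta-\theta^\star\|^2>R_n(s)-Mw_s\bigr\}\ge1-C/M.$$

*Proof.* We may assume that $M$ exceeds a large constant. For (a), write $\|\theta-\theta^\star\|^2\le\mathcal L_0+\mathcal L_1+\mathcal L_2$, where
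$$\mathcal L_1=\sum_j\mu_j^21\{|X_j|\le t^+\},\qquad\mathcal L_2=\sum_j\bigl[(X_j-\theta_j^\star+v^{1/2}Z_j')^2+\mu_j^21\{t^+<|X_j|\le U_j\}\bigr].$$

Consider the last term in $\mathcal L_2$. If $j$ is strong, or if $j$ is weak with $\tau_{m_j}>t^+$, then its expectation is at most
$$\mathsf E\bigl[(t^2+D_j)1\{D_j\ge2t(\log t)^{-1/2}\}\bigr]\lesssim(\log t)\,\mathsf ED_j^2,$$
because $\psi(u)\le u^2$. For the other weak $j$ we have $\mu_j\le\lambda(t^+)$, so the expectation is at most $2\mu_j^2b_j\lesssim t^2/h$. Lemma 5 now gives $\mathsf E\mathcal L_2\lesssim s(\log t)^3+st^2/h\lesssim w_s$.

Next, apply Lemma 1(d) at $t^+$ with $B=t^2/4$. Since $\psi(t^+)\le\psi(t)+Ct^2/h$, Lemma 3 gives
$$\mathsf E\mathcal L_1\le R_n(s)+Cw_s-t^2b/4.$$
The terms of $\mathcal L_1$ are independent, so its variance is at most $2\sum_j\mu_j^4\Phi(t^+-\mu_j)b_j\lesssim t^4b$.

Put $x=t^2b/8+Mw_s/4$. Chebyshev's inequality, Markov's inequality and Lemma 4 give
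$$\mathsf P(\mathcal L_1-\mathsf E\mathcal L_1>x)\lesssim\frac1M,\qquad\mathsf P(\mathcal L_0>x)\lesssim\frac1M+\frac h{t^2},\qquad\mathsf P(\mathcal L_2>Mw_s/4)\lesssim\frac1M.$$
Outside these three events the loss is at most $R_n(s)+Cw_s+3Mw_s/4$. This proves (a).

For (b), draw $\theta^\star$ from $\Pi_s$, and let $e$ be a unit vector whose span contains $\tilde\theta$. Then
$$\|\tilde\theta-\theta^\star\|^2\ge s\lambda^2-\langle e,\theta^\star\rangle^2\ge R_n(s)-Cs-\langle e,\theta^\star\rangle^2.$$
Given $X$, the blocks are independent and each has exactly one non-zero entry. Therefore
$$\mathsf E(\langle e,\theta^\star\rangle^2\mid X,e)\le\lambda^2\Bigl\{\Bigl(\sum_ie_iq_i\Bigr)^2+\sum_ie_i^2q_i\Bigr\}\le\lambda^2\Bigl(\sum_iq_i^2+1\Bigr).$$
By (9) and Lemma 3, $\mathsf E\sum_iq_i^2\le s[1-\{\psi(t)-C\}/\lambda^2]\lesssim s/h$. So $\mathsf E\langle e,\theta^\star\rangle^2\lesssim w_s$, and Markov's inequality proves (b). ∎

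**Remark 2.** Suppose $s\to\infty$ and $s/n\to0$, as Martin and Walker do. Then $w_s=o(sL_s)$, so $Q_n$ concentrates on squared radius $(2+\varepsilon)s\log(n/s)$ for every $\varepsilon>0$. If also $s\ge h_s$, then $w_s\lesssim s(L_s/\log L_s)^{1/2}$. In that case $Q_n$ concentrates on squared radius
$$s\bigl\{2L_s-(2-\varepsilon)(2L_s\log L_s)^{1/2}\bigr\},$$
which is smaller than $2s\log(n/s)$. A posterior draw is a randomized estimator, so part (b) shows that no posterior can replace $2-\varepsilon$ by $2+\varepsilon$ here. Our convergence is in mean and uniform over $\Theta_s$, whereas theirs is stated almost surely for a given sequence of means.

### 3.5 Optimal adaptation of the posterior mean

For an estimator $\tilde\theta$, define the excess risk
$$\Delta_s(\tilde\theta)=\sup_{\theta^\star\in\Theta_s}\mathsf E_{\theta^\star}\|\tilde\theta-\theta^\star\|^2-R_n(s)\ge0.$$
By Jensen's inequality and Theorem 1, the posterior mean $\hat\theta=(p_iX_i)_{i\le n}$ has $\Delta_1\le C$ and $\Delta_s\le2s\log s+Cs$. We now show that this trade-off is forced. The argument compares two classes, in the spirit of Lepski (1990) and Brown and Low (1996), and uses a truncated second moment as in Ingster (1997).

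**Theorem 3.** *For large $n$, every estimator $\tilde\theta$ and every $2\le s\le h_1/\log h_1$ satisfy*
$$\Delta_s(\tilde\theta)\ge2s\log\frac{s}{1+\Delta_1(\tilde\theta)}-Cs.\tag{15}$$
*Consequently,*
$$\inf_{\tilde\theta}\max_{1\le s\le\delta n}\frac{\Delta_s(\tilde\theta)}s=\log\log n+O(\log\log\log n),\tag{16}$$
*and the posterior mean $\hat\theta$ attains the right side of (16).*

*Proof.* In this range of $s$ we have $h\asymp h_1$ and $\log s\le t^{1/3}$. We may assume that $K=1+\Delta_1(\tilde\theta)$ is finite. Let $\Pi'$ put a single entry $\lambda=\lambda(\tau_s)$ uniformly among the first $sr$ coordinates. Consider the unnormalized prior $\Pi'+(K/s)\Pi_s$.

Let $V$ be the sum of $\Lambda(X_i)$ over $2\le i\le sr$, and $V'$ the sum over $2\le i\le r$. Let $\Gamma$ be the product, over blocks $2,\ldots,s$, of the block averages of $\Lambda(X_i)$. The marginal density of $X$, relative to that under $\theta^\star=0$, is
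$$\bigl[\Lambda(X_1)+V+K\Gamma\{\Lambda(X_1)+V'\}\bigr]/(sr).$$
Hence $1-q_1=\{1+e^{-Y}\Lambda(X_1)\}^{-1}$, where $Y$ does not involve $X_1$ and
$$e^Y=\frac{V+K\Gamma V'}{1+K\Gamma}\ge\max\Bigl\{V',\frac V{1+K\Gamma}\Bigr\}.$$
By (9) and symmetry, the unnormalized Bayes risk is $\mathsf E'g(Y)+K\,\mathsf E''g(Y)$. Here $\mathsf E'$ and $\mathsf E''$ refer to $\Pi'$ and $\Pi_s$, each conditioned on $\theta_1^\star=\lambda$.

Under either law, Lemma 2(b) gives $V'\ge n/(16s)$ and $V\ge n/16$ outside an event of probability $O(t^{-2})$. When both inequalities hold,
$$Y\ge L_s-\log16+\log s-J,\qquad J=\min\{\log s,\ \log(1+K\Gamma)\}.$$
Since $g\ge0$ and $\psi(t)+2\log s\lesssim t^2$, Lemma 2(a) gives, under either law,
$$\mathsf Eg(Y)\ge\psi(t)+2\log s-2\mathsf EJ-C.$$

We claim that $\mathsf EJ\le\log K+C$ under both laws. Under the first, $\mathsf E'\Gamma=1$ and Jensen's inequality applies. Under the second, let $F$ be the event that $X_i\le t$ at the non-zero coordinate of each of the blocks $2,\ldots,s$. Its complement has probability at most $s\bar\Phi(a)\lesssim1/\log s$. By Mills' inequality,
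$$\mathsf E[\Lambda(\lambda+Z)1\{Z\le a\}]=e^{\lambda^2}\Phi(a-\lambda)\le\frac{e^{y_0}\varphi(a)}{\lambda-a}\lesssim\frac r{t^2}.$$
Thus $\mathsf E''(\Gamma1_F)\le(1+C/t^2)^s\le C$. The claim now follows from Jensen's inequality and the bound $J\le\log(1+K\Gamma1_F)+1_{F^c}\log s$.

The Bayes risk is therefore at least $(1+K)\{\psi(t)+2\log(s/K)-C\}$. On the other hand, it is at most
$$R_n(1)+\Delta_1+(K/s)\{R_n(s)+\Delta_s\}.$$
Lemma 3, Lemma 1(b) and (3) give $R_n(1)\le\psi(t)+2\log s+C$ and $R_n(s)/s\le\psi(t)+C$. Combining these bounds,
$$K\Delta_s/s\ge2K\log s-2(1+K)\log K-CK-\Delta_1.$$
Dividing by $K$ proves (15).

For (16), note that $2\log h_1=\log\log n+\log\log\log n+O(1)$. Let $P=\max_s\Delta_s(\tilde\theta)/s$, and take $s=\lfloor h_1/\log h_1\rfloor$ in (15). This gives
$$P+2\log(1+P)\ge\log\log n-\log\log\log n-C,$$
so $P\ge\log\log n-3\log\log\log n-C$. In the other direction, Theorem 1 gives $\Delta_s(\hat\theta)/s\le2\log h_1+C$ for all $s\le\delta n$. ∎

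**Remark 3.** For $s\le h_1/\log h_1$, the maximum risk of $\hat\theta$ is thus exactly $R_n(s)+2s\log s+O(s)$. No estimator with bounded excess on $\Theta_1$ does better. The proof shows why: many fewer than $h_1$ least favorable signals typically leave no visible trace in the data.

### 3.6 Effective dimension of the posterior

Martin and Walker show that their posterior has effective dimension of order $s$, up to a logarithmic factor. Under $Q_n$ the expected dimension is at most $\{1+o(1)\}s$ when $s/n\to0$.

**Theorem 4.** *For $1\le s\le\delta n$ and $\theta^\star\in\Theta_s$,*
$$\mathsf E_{\theta^\star}\!\int\#\{i:\theta_i\ne0,\ \theta_i^\star=0\}\,Q_n(d\theta)\lesssim s(\log\tau_s)^{3/2}/\tau_s.$$

*Proof.* By (6) with $k=0$, and since $m/L_m$ is increasing, the left side is at most $C\,\mathsf E(\hat m/L_{\hat m})$. By (10), this is at most $C(\mathsf Em^\circ+sh/L_{sh})$. Now use (11), $\tau_1\ge t$ and $L_{sh}\asymp t^2$. ∎

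## 4 Computation and tuning

### 4.1 Computing the posterior

The posterior $Q_n$ requires no Markov chain. Count the exceedances of each of the $O(\log n)$ levels $\tau_m$, and subtract the contribution of $X_i$ to get $N_{-i}(\tau_m)$. This gives all the $p_i$ in $O(n\log n)$ operations, and (4) then gives exact draws. We report no simulations, and we have not optimized the constants in the definition of $\hat m_i$.

### 4.2 Tuning the original model

The same ideas sharpen the theorem of Martin and Walker (2014) for their own posterior, which we call $Q_n^{\rm MW}$. It combines a likelihood power $\kappa\in(0,1)$ with the prior
$$\theta_i\mid\omega\overset{\text{ind}}\sim\omega\delta_0+(1-\omega)\mathsf N(X_i,\sigma^2),\qquad\omega\sim\mathsf{Beta}(\alpha n,1).$$
We take $\sigma^2=(1-\kappa)^{-1}$, the relation used in their computations. In this subsection constants may depend on $\alpha$, and they depend on $\kappa$ only in part (a) below.

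**Theorem 5.** *Fix $\alpha\ge2$, and let $\hat\theta^{\rm MW}$ be the mean of $Q_n^{\rm MW}$.*

*(a) If $\kappa$ is fixed and $s/n\to0$, then the suprema over $\Theta_s$ of $\mathsf E_{\theta^\star}\|\hat\theta^{\rm MW}-\theta^\star\|^2$ and of $\mathsf E_{\theta^\star}\int\|\theta-\theta^\star\|^2\,Q_n^{\rm MW}(d\theta)$ are both $\{2/\kappa+o(1)\}s\log(n/s)$.*

*(b) If $\kappa=1-1/\log n$, so that $\sigma^2=\log n$, then for all $1\le s\le\delta n$,*
$$\Delta_s(\hat\theta^{\rm MW})\le s(\log\log n+2\log\log\log n+C).$$
*So this estimator also attains the right side of (16).*

*Proof.* Here $1+\kappa\sigma^2=\sigma^2$ and $v=1$. Let $B_i=e^{\kappa X_i^2/2}$. After integrating out $\omega$, the posterior probability of a support $S$ is proportional to
$$\prod_{k=1}^{|S|}\rho_k\prod_{i\in S}B_i,\qquad\rho_k=\frac k{\sigma(\alpha n+n-k)}.$$
With $\rho=\{\sigma(\alpha+1)n\}^{-1}$, we have $k\rho\le\rho_k\le k/(\sigma\alpha n)$.

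Let $\mathsf E^{-i}$ denote posterior expectation given $i\notin S$, which does not involve $X_i$. The posterior odds of $i\in S$ are $W_iB_i$, where $W_i=\mathsf E^{-i}\rho_{|S|+1}\le1/2$. So the marginal law of $\theta_i$ has the form (4), with $T_i\ge1$ defined by $W_i=e^{-\kappa T_i^2/2}$, and (5) applies.

*Zero coordinates.* The posterior law of $S\setminus\{i\}$ is its law given $i\notin S$, reweighted by $1+B_i\rho_{|S|+1}$. This weight increases with $|S|$, so $\mathsf E^{-i}|S|\le\mathsf E(|S|\mid X)$ and
$$\mathsf EW_i\le(1+\mathsf E|S|)/(\sigma\alpha n).$$
At a zero coordinate, $\mathsf Ep_i\le\mathsf EW_i\,\mathsf EB_i=\sigma\mathsf EW_i$. Summing gives $\mathsf E|S|\le s+(1+\mathsf E|S|)/\alpha$. Hence, for all $i$,
$$\mathsf EW_i\le4s/(\sigma\alpha n).\tag{17}$$
In case (a), a zero coordinate has $\mathsf E\theta_i^2\le(\sigma^3+\sigma)\mathsf EW_i\lesssim s/n$. In case (b), $W_i\ge\rho$ gives $T_i\lesssim\sigma$. Then (6) with $\gamma=3/2\le2\kappa$ gives $\mathsf E(p_iX_i)^2\lesssim\mathsf E(T_iW_i)\lesssim s/n$. In both cases the zero coordinates contribute $O(s)$.

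*Non-zero coordinates.* Each non-empty set $S'$ arises in $|S'|$ ways by adding one index to a smaller set. Therefore
$$\mathsf E^{-i}\Bigl[\frac{\rho_{|S|+1}}{|S|+1}\sum_{k\notin S\cup\{i\}}B_k\Bigr]\le1.$$
It follows that $\rho e^{\kappa u^2/2}\{N_{-i}(u)-\mathsf E^{-i}|S|\}\le1$ for every $u>0$. Since $W_i\ge\rho(1+\mathsf E^{-i}|S|)$,
$$W_i\ge\max\{\rho,\ \rho N_{-i}(u)-e^{-\kappa u^2/2}\}.\tag{18}$$

Rank the signals as in Section 3.3. Let $u_j$ be the largest root of $e^{-\kappa u^2/2}=\rho c_0j/\{8h(u)\}$, and put $k_j=c_0j/\{8h(u_j)\}$. We claim that
$$\mathsf E\{\mu_j^2\Phi(U_j-\mu_j)\}\le\psi(u_j)+C.\tag{19}$$
This is clear if $\mu_j^2\le\psi(u_j)$. Otherwise, by Lemma 1(b), it suffices to show that $\mathsf E(T_j^2-u_j^2)_+\le C$.

By (18), we always have $T_j^2-u_j^2\le(2/\kappa)\log k_j$, so we may assume $k_j>1$. Then $j\ge2$, and by Lemma 1(c) the count $N_{-j}(u_j)$ has mean at least $4k_j$. It is therefore at least $2k_j$ with probability at least $1-e^{-k_j/2}$, and on that event (18) gives $T_j\le u_j$. Since $e^{-k_j/2}\log k_j$ is bounded above, (19) follows.

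*Conclusion.* By definition,
$$u_j^2=(2/\kappa)\bigl[L_j+\log\{8\sigma(\alpha+1)h(u_j)/c_0\}\bigr].$$
In case (b), this gives $u_j^2=2L_j+\log\log n+\log u_j^2+\log\log u_j+O(1)$. In particular $u_j^2\lesssim L_j+\log\log n$, and so
$$u_j^2\le\tau_j^2+\log\log n+2\log\log\log n+C.$$
Also, $\sum_{j\le s}(\tau_j^2-\tau_s^2)\lesssim s$ by (3). Part (b) now follows from (5), (19), Jensen's inequality applied to each coordinate, and Lemmas 1(b) and 3.

In case (a), $u_j^2=(2/\kappa)L_j+O(\log L_j)$. Summing (19), with $\psi(u_j)\le u_j^2$, gives the upper bound. For the lower bound, take $s$ signals with $\mu_j^2=(2/\kappa-\varepsilon)L_s$. By (17), $p_j\le W_jB_j\to0$ in probability, uniformly in $j$. So each signal contributes at least $\{1-o(1)\}\mu_j^2$ to the risk of the posterior mean. By Jensen's inequality, the same lower bound holds for the posterior second moment. ∎

## 5 Discussion

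A data-centered two-groups posterior can match the minimax risk to within a constant per non-zero entry without knowing the sparsity, provided $s\ge(\log n)^{1/2+o(1)}$. Below that level no procedure that is nearly minimax on $\Theta_1$ can do so, and the same posterior incurs the smallest possible loss.

Two devices drive the upper bounds. Leaving out $X_i$ turns the posterior into a thresholding rule with an independent threshold. Ranking the signals then reduces an arbitrary configuration to a one-dimensional calculation. Theorem 5 shows that both devices also apply to a hierarchical prior.

Some questions remain open. We have not identified the coefficient of the $O(s)$ term. For large $s$ and moderate signals, the point estimator of Jiang and Zhang (2009) may do better at that order. We have also not determined the best excess risk in the window $h_1/\log h_1<s<h_1\log h_1$, although this does not affect (16). Finally, it would be useful to know whether a similar transition occurs for grouped variables or in sparse regression.
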